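\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Homotopy classes of rational curves in $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be a field, $G$ a split semisimple simply connected group over $k$, and $X=G/P$ a flag variety with base point $o=eP$. A pointed curve in $X$ is a morphism $f:\P^1\to X$ with $f(\infty)=o$. The pointed curves of a given degree $d$ form a smooth scheme $M_d(X)$. Two $k$-points of $M_d(X)$ are called (naively) homotopic if they are joined by a chain of $k$-morphisms $\A^1\to M_d(X)$. Cazanave \cite{Caz} proved that pointed curves in $\P^1$ are classified up to homotopy by their resultant and by the class of their B\'ezout form in the Grothendieck--Witt group $\GW(k)$. Here we determine the homotopy classes for every $X$, in every degree and over every field.

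The question reduces at once to the case where $G$ is almost simple and all components of $d$ are positive. Let $\theta$ be a long root, and let $n$ be the greatest common divisor of the ratios $|\theta|^2/|\alpha|^2$, where $\alpha$ runs through the simple roots of the Levi subgroup of $P$. Thus $n\in\{0,1,2,3\}$, with $n=0$ when $P$ is a Borel subgroup. We attach to each pointed curve a resultant in $k^*/k^{*n}$, and we show that it identifies the set of homotopy classes with $k^*/k^{*n}$ (Theorem \ref{main}). The only exceptions are the varieties of symplectic flags which include a Lagrangian subspace, where a symmetric bilinear form must be added to the resultant. For example, a Grassmannian other than $\P^1$ has one class in each degree. The classes in the complete flag variety of $SL_3$ or $E_8$ correspond to $k^*$, and those in the adjoint variety of $G_2$ to $k^*/k^{*3}$. We also classify curves without base point (Corollary \ref{free}). Finally we determine the connected components of $M_d(X)(\R)$ for all real flag varieties with a real point, split or not (Corollary \ref{realsplit} and Theorem \ref{real}).

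Over $\C$ the space $M_d(X)$ is irreducible, by Thomsen \cite{Tho} and by Kim and Pandharipande \cite{KP}. Over $\R$ its components are known from systems theory in some classical cases, notably for $\P^1$ by Brockett \cite{Bro}, for Grassmannians by Glover \cite{Glo}, and for Lagrangian Grassmannians by Byrnes and Duncan \cite{BD}. Over an arbitrary field, the only flag varieties for which we have found the classification in the literature are the projective spaces treated in \cite{Caz}. The special role of the symplectic groups is familiar from Matsumoto's theorem \cite{Mat} and from its motivic version by Morel and Sawant \cite{MS}. We use neither, and we make no claim about homotopy classes in the motivic category.

Several ingredients come from earlier work. Cazanave's theorem is our rank one case. The technique of combining the action of a Borel subgroup with induction on the degree appears in \cite{Tho}. Since a homotopy may not pass through reducible curves, we need Lemma \ref{key} in place of the fixed point theorem. Our description of curves by polynomial matrices is close to the description of slices in \cite{BFN}. For $G/B$ over $\C$ our resultant is, up to a constant, the boundary equation computed by Braverman, Dobrovolska and Finkelberg \cite{BDF}. The construction given below works for all $P$ and in all characteristics.

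\section{Flag varieties}
\label{flag}

This section fixes notation and recalls standard facts. Our references are \cite{Jan} and, for the Chow group, \cite{Dem}.

\subsection{Roots.}
Choose a split maximal torus and a Borel subgroup with $T\subseteq B\subseteq P$. Let $B^-$ be the opposite Borel subgroup, and let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$. The simple roots, simple reflections and fundamental weights are written $\alpha_i$, $s_i$ and $\omega_i$, where $i$ runs through the set $I$ of nodes of the Dynkin diagram. A positive root $\gamma$ gives a homomorphism $\phi_\gamma:SL_2\to G$. We put
$$\phi_i=\phi_{\alpha_i},\qquad x_i(c)=\phi_i\mat{1}{c}{0}{1},\qquad y_i(c)=\phi_i\mat{1}{0}{c}{1}.$$
For $K\subseteq I$ the groups $\phi_i(SL_2)$, $i\in K$, generate a split semisimple simply connected subgroup $G_K$. Let $J\subseteq I$ be the set of nodes of the Levi subgroup of $P$, and let $N$ be the unipotent radical of the parabolic subgroup opposite to $P$. The orbit $No\cong N$ is open in $X$.

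When $G$ is almost simple we put
$$n_i=\frac{|\theta|^2}{|\alpha_i|^2},\qquad b_{ij}=-n_i\langle\alpha_i,\alpha_j^\vee\rangle\quad(i\neq j),\qquad n=\gcd(n_j\mid j\in J).$$
We have $b_{ij}=b_{ji}$, so $b_{ij}$ is divisible by both $n_i$ and $n_j$. If $J$ is empty then $n=0$, and $k^{*0}$ is the trivial group. We say that $X$ is of \emph{symplectic type} if $G=Sp_{2r}$ with $r\geq1$, and the node $\ell$ of the long simple root is not in $J$.

\subsection{Coordinates.}
Let $v_i$ be a highest weight vector in the Weyl module of highest weight $\omega_i$, and define $v_i'$ by $y_i(c)v_i=v_i+cv_i'$. These vectors span the weight spaces of weights $\omega_i$ and $s_i\omega_i$. For $g\in G$ let $Q_i(g)$ and $R_i(g)$ be the coefficients of $v_i$ and $v_i'$ in $gv_i$, and let $c_i(g)$ be the column with entries $Q_i(g),R_i(g)$. Considering weights one finds
\begin{align}
&c_i(\phi_i(A)g)=A\,c_i(g) &&\text{for } A\in SL_2,\label{c1}\\
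&Q_i(hg)=Q_i(g),\quad c_i(gh)=c_i(g) &&\text{for } h\in G_{I\setminus\{i\}},\label{c2}\\
&c_i(ugu')=\mat{1}{0}{R_i(u)}{1}c_i(g) &&\text{for } u\in U^-,\ u'\in U.\label{c3}
\end{align}
For $i\in K$ the functions $Q_i$ and $R_i$ restrict to the corresponding functions on $G_K$.

Let $w$ be an element of the Weyl group and $g\in U^-wB$. Then $Q_i(g)\neq0$ if and only if $w\omega_i=\omega_i$. If $w\omega_i=s_i\omega_i$, then $R_i(g)\neq0$.

For $i\notin J$ we regard $Q_i$ and $R_i$ as sections of a line bundle $L_i$ on $X$. The zero scheme of $Q_i$ is the Schubert divisor $D_i=\overline{B^-s_io}$, and $No$ is the complement of these divisors.

\subsection{Chow group.}
\label{chow}
The irreducible $B^-$-stable closed subsets of $X$ are the closures of the cells $B^-wo$, and their classes form a basis of the Chow group. A Weyl group invariant homogeneous polynomial of positive degree in the $\omega_i$ vanishes in the Chow ring of $G/B$ when $\omega_i$ is replaced by the first Chern class of $L_i$. We apply this only to the invariant quadratic form
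$$q=\sum_i n_i\omega_i^2-\sum_{i<j}b_{ij}\omega_i\omega_j .$$

\section{Summary on $M_d(X)$}
\label{summary}

The degree of a curve $f$ is the tuple $d=(d_i)_{i\notin J}$ with $d_i=\deg f^*L_i$. We write $t$ for the coordinate on $\P^1$ and $s$ for the parameter of a homotopy. For any functor $Y$ on $k$-algebras, homotopy is the equivalence relation $\sim$ on $Y(k)$ generated by $h(0)\sim h(1)$ for $h\in Y(k[s])$.

\subsection{Positive degree.}
\label{positive}
Put $J'=J\cup\{i\mid d_i>0\}$. A pointed curve of degree $d$ is contracted by the map $X\to G/P_{J'}$, so it lies in the fibre $P_{J'}/P$. This fibre is a product of flag varieties, one for each connected component of $J'$. Homotopy classes and real components in a product are found factor by factor. Hence it suffices to treat the case where $G$ is almost simple, $J\neq I$, and all $d_i>0$. We then say that $d$ is \emph{positive}.

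\subsection{Evaluation map.}
\label{eval}
As the tangent bundle of $X$ is globally generated, the scheme $\Mor_d(\P^1,X)$ is smooth. The curves with $f(\infty)\in No$ form an open subscheme isomorphic to $N\times M_d(X)$, so $M_d(X)$ is smooth too. The map $\Mor_d(\P^1,X)\times\A^1\to X$ is $G$-equivariant, hence locally trivial, and its source is smooth. Therefore
$$\mathrm{ev}:N\times M_d(X)\times\A^1\to X,\qquad (v,f,t)\mapsto vf(t),$$
is a smooth morphism.

For a family of pointed curves $f$ and $i\notin J$, the zero scheme of $f^*Q_i$ is a relative divisor of degree $d_i$ which misses $\infty$. We write $Q_i(f)$ for the monic polynomial in $t$ defining it. The polynomial $R_i(f)$, of degree less than $d_i$, is then defined by $R_i(f)/Q_i(f)=f^*(R_i/Q_i)$. For polynomials $Q$ and $R$ with $Q$ monic, $\Res(Q,R)$ denotes the determinant of multiplication by $R$ modulo $Q$.

\subsection{The projective line.}
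\label{line}
For a $k$-algebra $\Lambda$, let $\cF_m(\Lambda)$ be the set of matrices
$$A=\mat{Q}{E}{R}{E'}\in SL_2(\Lambda[t])$$
with $Q$ monic of degree $m$ and $\deg R,\deg E<m$. For $m\geq1$ this forces $\deg E'\leq m-2$. Such a matrix is determined by its first column, on which the only further condition is that $\Res(A)=\Res(Q,R)$ be a unit. In this way $\cF_m=M_m(\P^1)$ is an open subscheme of $\A^{2m}$. Matrix multiplication maps $\cF_m\times\cF_{m'}$ to $\cF_{m+m'}$. For $a_1,\dots,a_m\in k^*$ put
$$[a_1,\dots,a_m]=\mat{t}{-a_1^{-1}}{a_1}{0}\cdots\mat{t}{-a_m^{-1}}{a_m}{0}.$$
We call this a \emph{block} with \emph{entries} $a_1,\dots,a_m$. The B\'ezout form of $A$ is the symmetric matrix of coefficients of $(Q(x)R(y)-Q(y)R(x))/(x-y)$.

The following facts are proved in \cite[Section 3]{Caz} for every field.
\begin{itemize}
\item Every element of $\cF_m(k)$ is homotopic to a block.
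\item The block $[a_1,\dots,a_m]$ has resultant $(-1)^{m(m-1)/2}a_1\cdots a_m$, and its B\'ezout form is isometric to $\langle a_1,\dots,a_m\rangle$.
\item Two blocks are homotopic if their entries have the same product and their forms have the same class in $\GW(k)$. In particular the entries may be permuted.
\item An invertible symmetric matrix over $k[s]$ has the same class in $\GW(k)$ at $s=0$ and at $s=1$. Every non-degenerate symmetric bilinear form has the class of a diagonal form.
\end{itemize}

\section{Standard curves}
\label{standard}

Our first goal is to find a simple representative in each homotopy class. It is convenient to work in $G$ rather than in $X$. For a tuple $e=(e_i)_{i\in I}$ of non-negative integers put
$$\cG_e(\Lambda)=\{g\in G(\Lambda[t])\mid Q_i(g)\text{ is monic of degree } e_i\text{ for all } i\in I\}.$$
By (\ref{c3}) this set is stable under left multiplication by $U^-(\Lambda[t])$ and right multiplication by $U(\Lambda[t])$. As $U^-$ and $U$ are affine spaces, these multiplications preserve homotopy classes in $\cG_e(k)$.

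\begin{lem}
\label{model}
Let $g\in\cG_e(\Lambda)$ and $d=(e_i)_{i\notin J}$. There is a unique $u\in N(\Lambda[t])$ such that $t\mapsto u(t)g(t)o$ extends to a pointed curve $f_g$, and $f_g$ has degree $d$. Homotopic elements $g$ give homotopic curves. Every element of $M_d(X)(k)$ equals $f_g$ for some $e$ extending $d$ and some $g\in\cG_e(k)$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the localization of $\Lambda[t]$ at the monic polynomials. Then $\mathcal K=\Lambda[t]\oplus\mathfrak m$, where $\mathfrak m$ consists of the fractions which are regular and zero at $\infty$. The $Q_i(g)$ are units in $\mathcal K$, so $go=vo$ for a unique $v\in N(\mathcal K)$. Induction along a central series of $N$ with quotients $\mathbb G_a$ gives a unique $u\in N(\Lambda[t])$ such that all root coordinates of $uv$ lie in $\mathfrak m$. This proves the first assertion. By (\ref{c3}),
\begin{equation}
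\label{same}
Q_i(f_g)=Q_i(g),\qquad R_i(f_g)\equiv R_i(g)\bmod Q_i(g)\qquad(i\notin J),
\end{equation}
so the degree is $d$. The construction is functorial in $\Lambda$, and hence respects homotopy.

Now let $f\in M_d(X)(k)$, and write $f=vo$ with $v\in N(k(t))$. The rational map $vB$ extends to a morphism $\P^1\to G/B$. Since $B$-torsors over $\A^1$ are trivial, we have $vB=gB$ for some $g\in G(k[t])$. No $Q_i(g)$ is zero, and right multiplication by an element of $T(k)$ makes all of them monic. Then $f=f_g$.
\end{proof}

Call $g\in\cG_e(\Lambda)$ \emph{$i$-reduced} if $\deg R_i(g)<e_i$. For every $g$ there is a unique $p\in\Lambda[t]$ such that $y_i(p)g$ is $i$-reduced. For $A\in\cF_m(\Lambda)$ we put
$$A*_ig=\phi_i(A)y_i(p)g.$$
By (\ref{c1}) and (\ref{c2}) this is an $i$-reduced element of $\cG_{e'}(\Lambda)$, where $e'$ is obtained by adding $m$ to $e_i$. Hence $A*_i(A'*_ig)=(AA')*_ig$. The operation is functorial in $\Lambda$, so it respects homotopy.

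The next lemma will allow us to split off a factor at any prescribed node. Its proof involves no choice of a general point, which is why finite fields need no separate treatment.

\begin{lem}
\label{key}
Let $g\in\cG_e(k)$ and assume $e_i>0$. Then $g$ is homotopic to an element $g'$ such that $Q_i(g')$ does not divide $R_i(g')$.
\end{lem}

\begin{proof}
Choose a root $z\in\bar k$ of $Q_i(g)$, and define $w$ by $g(z)\in U^-wB$. Then $w\omega_i\neq\omega_i$. We use induction on the length of $w$. If $w\omega_i=s_i\omega_i$, then $R_i(g)$ does not vanish at $z$, and we are done.

Otherwise choose $j$ such that $s_jw$ is shorter than $w$. As $s_j\omega_i$ is either $\omega_i$ or $s_i\omega_i$, we still have $s_jw\omega_i\neq\omega_i$. Left multiplication by a suitable $y_j(p)$ makes $g$ $j$-reduced, and changes neither $w$ nor the homotopy class. After this, left multiplication by $x_j(s)$ replaces $Q_j(g)$ by the monic polynomial $Q_j(g)+sR_j(g)$ and fixes the other $Q_l(g)$. So $x_j(s)g\in\cG_e(k[s])$, and $g\sim x_j(1)g$.

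It remains to check that
$$x_j(1)U^-wB\subseteq U^-s_jwB.$$
The group $U^-$ is the product of a subgroup normalized by $\phi_j(SL_2)$ and of $y_j(\mathbb G_a)$. The latter fixes $wB$, because $w^{-1}\alpha_j$ is negative. The inclusion now follows from the identity
$$x_j(1)=y_j(1)\,\phi_j\mat{0}{1}{-1}{0}\,y_j(1).$$
Thus $z$ is a root of $Q_i(x_j(1)g)$, and the induction hypothesis applies to $x_j(1)g$.
\end{proof}

Number the nodes $1,\dots,r$ in any way. For $A=(A_i)\in\prod_i\cF_{e_i}(\Lambda)$ put
$$g_A=\phi_1(A_1)\phi_2(A_2)\cdots\phi_r(A_r).$$
By (\ref{c2}), $Q_i(g_A)$ is the upper left entry of $A_i$. So $g_A\in\cG_e(\Lambda)$, and homotopies of the $A_i$ give homotopies of $g_A$.

\begin{prop}
\label{normal}
Every $g\in\cG_e(k)$ is homotopic to some $g_A$ in which all $A_i$ are blocks.
\end{prop}

\begin{proof}
We first show, by induction on $e_1$, that $g\sim A_1*_1g'$ for some $A_1\in\cF_{e_1}(k)$ and some $g'$ with $Q_1(g')=1$. This is clear if $e_1=0$. If $e_1>0$, Lemma \ref{key} lets us assume that $g$ is $1$-reduced and $R_1(g)\neq0$. Let $C$ be the monic greatest common divisor of $Q_1(g)$ and $R_1(g)$. Then $m=e_1-\deg C$ is positive, and $c_1(g)/C$ is the first column of a matrix $A'\in\cF_m(k)$. The element $g''=\phi_1(A')^{-1}g$ has $Q_1(g'')=C$ and $R_1(g'')=0$, while $Q_l(g'')=Q_l(g)$ for $l\neq1$. Hence $g=A'*_1g''$, and we apply the induction hypothesis to $g''$.

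The open subset $Q_1\neq0$ of $G$ is the big cell of the maximal parabolic subgroup attached to the node $1$. Its Levi factor is $\alpha_1^\vee(\mathbb G_m)\ltimes G_{I\setminus\{1\}}$, and $Q_1$ is the coordinate on $\mathbb G_m$. As $Q_1(g')=1$, we can write $g'=uhu'$ with $u\in U^-(k[t])$, $u'\in U(k[t])$ and $h\in G_{I\setminus\{1\}}(k[t])$. Thus $g'\sim h$. Since $R_1(h)=0$, we get $g\sim\phi_1(A_1)h$.

By induction on the rank, $h$ is homotopic within $G_{I\setminus\{1\}}$ to a product $\phi_2(A_2)\cdots\phi_r(A_r)$. By (\ref{c2}), left multiplication by $\phi_1(A_1)$ turns these homotopies into homotopies in $\cG_e$. Finally each $A_i$ is homotopic to a block.
\end{proof}

Next we need relations between the $g_A$. Assume that $G$ is almost simple, and let $i<j$ be adjacent nodes. Write $m_i$ and $m_j$ for the numbers $n_i$ and $n_j$ divided by their greatest common divisor.

\begin{lem}
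\label{exchange}
Let all $A_l$ be blocks, let $a$ be an entry of $A_i$, and let $b$ be an entry of $A_j$. The homotopy class of $g_A$ is unchanged when $a,b$ are replaced by $a',b'\in k^*$ with $a'^{m_i}b'^{m_j}=a^{m_i}b^{m_j}$.
\end{lem}

\begin{proof}
Assume first that $I=\{i,j\}$ and $e=(1,1)$. Put $g(a,b)=\phi_i([a])\phi_j([b])$. The $k$-points $\tau$ of the adjoint torus act on $\cG_e$ by conjugation, and $\tau$ sends $g(a,b)$ to $g(\alpha_i(\tau)^{-1}a,\alpha_j(\tau)^{-1}b)$. By Proposition \ref{normal} this commutative group acts transitively on the homotopy classes, so all classes have the same stabilizer.

Now $\gamma=m_i\alpha_i+m_j\alpha_j$ is a root with coroot $\alpha_i^\vee+\alpha_j^\vee$. Indeed, it is obtained by reflecting a long simple root in the other simple root. The element $\phi_\gamma([1])$ lies in $U^-\gamma^\vee(t)U$ over $k(t)$. So both $Q_i$ and $Q_j$ take the value $t$ on it, and it belongs to $\cG_e(k)$. It is fixed by every $\tau$ with $\gamma(\tau)=1$. These $\tau$ therefore fix every class, which is the assertion in this case.

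Next let $I=\{i,j\}$ and let $e$ be arbitrary. After permuting entries we have $A_i=A_i'[a]$ and $A_j=[b]A_j'$. Applying $A_i'*_i$ to the first case gives
$$\phi_i(A_i'[a])\phi_j([b])\sim\phi_i(A_i'[a'])\phi_j([b']).$$
Let $\iota$ be the anti-automorphism of $G$ which is the identity on $T$ and exchanges $x_l(c)$ with $y_l(-c)$. It preserves each $Q_l$, hence $\cG_e$, and it fixes each $\phi_l([c])$. Apply $\iota$, then $A_j''*_j$, where $A_j''$ is $A_j'$ with its entries reversed, and then $\iota$ again. This multiplies both sides on the right by $\phi_j(A_j')$, as required. Here we have used twice that a product $\phi_l(A')\phi_{l'}(A'')$ of blocks with $l\neq l'$ is $l$-reduced.

In general, removing the edge between $i$ and $j$ divides the Dynkin diagram into two parts. A factor of $g_A$ standing between $\phi_i(A_i)$ and $\phi_j(A_j)$ commutes with all factors from the part to which it does not belong. We can therefore write
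$$g_A=h\,\phi_i(A_i)\phi_j(A_j)\,h',\qquad h\in G_K(k[t]),\quad h'\in G_{K'}(k[t]),$$
where $K$, $K'$ and $\{i,j\}$ are disjoint, and $h$ and $h'$ are products of the remaining factors. By (\ref{c2}) the map $g\mapsto hgh'$ takes homotopies for $G_{\{i,j\}}$ to homotopies for $G$.
\end{proof}

From now until the end of Section \ref{classification}, $G$ is almost simple and $d$ is positive. We number the nodes so that those in $J$ come last, and so that $\ell=1$ if $X$ is of symplectic type. Write $f_A$ for the curve attached to $g_A$. Since $G_J$ fixes $o$, this curve does not depend on the $A_j$ with $j\in J$.

We call $A$ \emph{standard} if $A_i$ is a block of length $d_i$ for $i\notin J$ and a block of length $1$ for $i\in J$. By Lemma \ref{model} and Proposition \ref{normal}, every element of $M_d(X)(k)$ is homotopic to $f_A$ for some standard $A$. For such an $A$ we put
$$\nu(A)=\prod_{i\in I}(\text{product of the entries of }A_i)^{n_i}.$$

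\section{Invariants of pointed curves}
\label{invariants}

We now construct the invariants which will separate the homotopy classes. On $M=M_d(X)$ consider the expression
$$F=\varepsilon\,\frac{\prod_i\Res(Q_i(f),R_i(f))^{n_i}}{\prod_{i<j}\Res(Q_j(f),Q_i(f))^{b_{ij}}},\qquad \varepsilon=(-1)^{\sum_i n_id_i(d_i-1)/2},$$
where all indices run through $I\setminus J$.

\begin{prop}
\label{divisor}
None of the resultants in $F$ vanishes on a component of $M$, and the divisor of $F$ is divisible by $n$. In particular $F$ is a unit if $P=B$.
\end{prop}

\begin{proof}
For $i,j\notin J$ with $i<j$, let $Z_{ii}\subseteq X$ be the subscheme $Q_i=R_i=0$ and $Z_{ij}$ the subscheme $Q_i=Q_j=0$. They are $B^-$-stable by (\ref{c3}). The $D_i$ are distinct prime divisors, and $R_i$ does not vanish at $s_io\in D_i$. So each of these subschemes is empty or of pure codimension $2$. Consider the cycle
$$Z_X=\sum_in_i[Z_{ii}]-\sum_{i<j}b_{ij}[Z_{ij}].$$
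For $X=G/B$ its class is the image of $q$, which is zero by Section \ref{chow}. But $Z_{G/B}$ is a combination of $B^-$-stable subvarieties, and their classes are linearly independent. Hence $Z_{G/B}=0$ as a cycle.

For general $P$, the pullback of $Z_X$ to $G/B$ differs from $Z_{G/B}$ by the terms with an index in $J$. Their coefficients are divisible by $n$. As $G/B\to X$ is smooth with geometrically connected fibres, $Z_X$ is divisible by $n$ as well.

Since $Z_{ij}$ is $N$-stable, we have $\mathrm{ev}^{-1}(Z_{ij})=N\times\mathcal Z_{ij}$, where $\mathcal Z_{ij}\subseteq M\times\A^1$ is cut out by the corresponding two polynomials. As $\mathrm{ev}$ is flat, $\mathcal Z_{ij}$ is empty or of pure codimension $2$, and
$$\sum_in_i[\mathcal Z_{ii}]-\sum_{i<j}b_{ij}[\mathcal Z_{ij}]$$
is divisible by $n$. The scheme $\mathcal Z_{ij}$ is finite over $M$, and its image is the zero set of the corresponding resultant. This gives the first assertion. Over a discrete valuation ring $\cO$, the order of a non-zero resultant $\Res(Q,R)$ is the length of the $\cO$-module $\cO[t]/(Q,R)$. So the direct image of the cycle above is the divisor of $F$.
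\end{proof}

Near a point $f\in M(k)$ we can thus write $F=F_0H^n$, with $H$ a rational function and $F_0$ a unit at $f$. The class
$$\rho(f)=F_0(f)\in k^*/k^{*n}$$
does not depend on this choice. We call it the \emph{resultant} of $f$.

\begin{lem}
\label{resultant}
The resultant is a homotopy invariant. If $A$ is standard, then $\rho(f_A)$ is the class of $\nu(A)$.
\end{lem}

\begin{proof}
Write $nD$ for the divisor of $F$, so that $F$ trivializes $\cO(D)^{\otimes n}$. Let $h:Y\to M$ be a morphism, where $Y$ is an open subset of an affine space. Then $h^*\cO(D)$ is trivial. Comparing the $n$-th power of a generator with the given trivialization, we get a unit $F_h$ on $Y$ which represents $\rho(h(y))$ for every $y\in Y(k)$. For $Y=\A^1$ this unit is constant, so $\rho$ is a homotopy invariant.

Now take $Y=\prod_{i\notin J}\cF_{d_i}$ and $h(A)=f_A$. Let $(Q^{(i)},R^{(i)})$ be the first column of $A_i$. We claim that
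\begin{equation}
\label{R}
R_j(g_A)=R^{(j)}\prod_{i<j}(Q^{(i)})^{-\langle\alpha_j,\alpha_i^\vee\rangle}.
\end{equation}
Put $g'=\phi_1(A_1)\cdots\phi_{j-1}(A_{j-1})$. Then $g_Av_j=Q^{(j)}v_j+R^{(j)}g'v_j'$. After inverting the $Q^{(i)}$ we have $g'=u\prod_{i<j}\alpha_i^\vee(Q^{(i)})u'$, with $u\in U^-$ and $u'\in U\cap G_{\{1,\dots,j-1\}}$. The vector $v_j'$ has weight $\omega_j-\alpha_j$ and is fixed by $u'$, and (\ref{R}) follows.

By (\ref{same}) and (\ref{R}), none of the resultants in $F$ vanishes identically on $Y$. The denominator of $F$ cancels, and
$$h^*F=\varepsilon\prod_{j\notin J}\Res(A_j)^{n_j}.$$
This is a unit on $Y$, and it differs from $F_h$ by the $n$-th power of a rational function. If $n>0$ that function is itself a unit, since $Y$ is normal. So in all cases $h^*F$ represents $\rho$ at each point of $Y(k)$. The formula for the resultant of a block completes the proof.
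\end{proof}

The second invariant is defined when $X$ is of symplectic type. Then $X$ maps to the Lagrangian Grassmannian, whose big cell consists of the graphs of symmetric $r\times r$ matrices. We choose coordinates in which $y_\ell(c)o$ maps to the diagonal matrix with entries $c,0,\dots,0$. A pointed curve $f$ gives a symmetric matrix $S$ over $k(t)$, which we expand in powers of $t^{-1}$. On $k[t]^r$ consider the symmetric bilinear form
$$(p,p')\longmapsto\text{the coefficient of } t^{-1}\text{ in } {}^{\mathrm t}p\,S\,p'.$$

\begin{lem}
\label{form}
This form has rank $d_\ell$. The class $\fb(f)\in\GW(k)$ of its non-degenerate part is a homotopy invariant. If $A$ is standard and $A_\ell=[a_1,\dots,a_m]$, then $\fb(f_A)=\langle a_1,\dots,a_m\rangle$.
\end{lem}

\begin{proof}
The radical consists of the $p$ for which $Sp$ is polynomial. It is therefore the image of the module of sections over $\A^1$ of the Lagrangian subbundle under the first projection $k[t]^{2r}\to k[t]^r$. This projection has determinant $Q_\ell(f)$, up to a constant. So the radical has codimension $d_\ell$ and contains $Q_\ell(f)k[t]^r$.

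For $f\in M(k[s])$ the expansion of $S$ has coefficients in $k[s]$, and we get a form on the free $k[s]$-module $(k[s,t]/Q_\ell(f))^r$. Its rank is $d_\ell$ at every point of $\operatorname{Spec}k[s]$. Hence its radical is a direct summand, and the form on the quotient is given by an invertible symmetric matrix. Homotopy invariance follows from Section \ref{line}.

The group $N(k[t])$ acts by $S\mapsto{}^{\mathrm t}CSC+S'$, with $C\in GL_r(k[t])$ and $S'$ polynomial. This does not change the isometry class of the form, so we may compute $\fb(f_A)$ from $g_Ao$. As $\ell=1$, the corresponding matrix is diagonal with entries $R/Q,0,\dots,0$, where $(Q,R)$ is the first column of $A_\ell$. We obtain the Hankel form of $R/Q$ on $k[t]/(Q)$. In the basis formed by the coefficients of the powers of $x$ in $(Q(x)-Q(t))/(x-t)$, its matrix is the B\'ezout form of $A_\ell$. The last assertion follows from Section \ref{line}.
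\end{proof}

\section{Homotopy classes in $M_d(X)$}
\label{classification}

All that is left is to combine the relations of Section \ref{standard}.

\begin{thm}
\label{main}
Let $k$ be any field, let $G$ be split and almost simple, and let $d$ be positive.
\begin{enumerate}
\item If $X$ is not of symplectic type, then $\rho$ induces a bijection from the homotopy classes in $M_d(X)(k)$ to $k^*/k^{*n}$.
\item If $X$ is of symplectic type, then $n\in\{0,2\}$, and $(\fb,\rho)$ induces a bijection from the homotopy classes in $M_d(X)(k)$ to the set of pairs in $\GW(k)\times k^*/k^{*n}$ such that $\fb$ is the class of a non-degenerate form of rank $d_\ell$ and $\det\fb\equiv\rho$ modulo squares.
\end{enumerate}
\end{thm}

\begin{proof}
Every class contains a curve $f_A$ with $A$ standard. Lemmas \ref{resultant} and \ref{form} show that the two maps are well defined and take values in the stated sets. They are surjective, as one sees by varying the block at a long node and taking all other entries equal to $1$. In (2) we use here that $\fb$ is the class of a diagonal form, one of whose entries may be multiplied by a square.

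To prove injectivity we use three moves which preserve the class of $f_A$.
\begin{itemize}
\item[(M1)] Replace a block by one with the same product of entries and the same class in $\GW(k)$.
\item[(M2)] Change two entries at adjacent nodes as in Lemma \ref{exchange}.
\item[(M3)] Change the entry at a node of $J$ arbitrarily.
\end{itemize}
The first two preserve $\nu(A)$. Moves of the third kind can multiply $\nu(A)$ by any element of $k^{*n}$. So if $f_A$ and $f_{A'}$ have the same invariants, we may assume $\nu(A)=\nu(A')$.

Fix a long node $i_0$. Let $j\neq i_0$, and let $i$ be the neighbour of $j$ in the direction of $i_0$. The long nodes form a connected subdiagram, so $\alpha_i$ is at least as long as $\alpha_j$, and $m_i=1$. All blocks are non-empty. By (M2) we may replace an entry $a$ at $i$ and an entry $b$ at $j$ by $ab^{m_j}$ and $1$. Working from the ends of the diagram towards $i_0$, we make all entries of $A$ and $A'$ outside $i_0$ equal to $1$. The entries at $i_0$ then have product $\nu(A)$. There are two cases.

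Assume first that $G=Sp_{2r}$, so that $i_0=\ell$. If $\ell\in J$, then $A_\ell$ has length $1$, and we now have $A=A'$. If $\ell\notin J$, notice that the entries at $\ell$ have only been multiplied by squares, because a neighbour $j$ of $\ell$ has $m_j=2$. Hence $A_\ell$ and $A_\ell'$ still have the same class in $\GW(k)$, and (M1) finishes the proof.

Assume next that $G$ is not symplectic. Then it is simply laced of rank at least $2$, or of type $B_r$ with $r\geq3$, $F_4$ or $G_2$. In each case we can choose $i_0$ with a neighbour $j$ for which $m=m_j$ is odd. Let $a,a'$ be two entries at $i_0$ and $b$ an entry at $j$. For any $c\in k^*$, two moves (M2) give
$$(a,a';b)\longrightarrow(ac^m,a';bc^{-1})\longrightarrow(ac^m,a'c^{-m};b).$$
By (M1) we can also replace $(a,a')$ by $(ac^2,a'c^{-2})$. As $m$ is odd, we can replace $(a,a')$ by $(ac,a'c^{-1})$, and in particular by $(aa',1)$. In this way both $A_{i_0}$ and $A'_{i_0}$ become $[\nu(A),1,\dots,1]$. Hence $f_A\sim f_{A'}$.
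\end{proof}

Forgetting the base point only changes the exponent. Put $\chi=\sum_{i\notin J}n_id_i\alpha_i$, and let $n'$ be the greatest common divisor of $n$ and the numbers $\langle\chi,\alpha_j^\vee\rangle$, $j\in I$.

\begin{cor}
\label{free}
The homotopy classes in $\Mor_d(\P^1,X)(k)$ are described by Theorem \ref{main}, with $k^*/k^{*n}$ replaced by $k^*/k^{*n'}$.
\end{cor}

\begin{proof}
Every point of $X(k)$ lifts to $G(k)$. Every point of $X(k[s])$ lifts to $G(k[s])$, as one sees by lifting it generically to $G/B$ and arguing as in Lemma \ref{model}. Moreover $G(k)$ is generated by root subgroups, so it acts trivially on unpointed classes. The unpointed classes are therefore the orbits of $P(k)$ on the pointed ones.

The root subgroups in $P$ act trivially, so only $T(k)$ matters. An element $\tau\in T(k)$ multiplies the entries of $A_i$ by $\alpha_i(\tau)^{-1}$. It thus multiplies $\rho$ by $\chi(\tau)^{-1}$. In symplectic type it preserves $\fb$, since $\alpha_\ell$ is twice a weight.
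\end{proof}

\begin{cor}
\label{realsplit}
Let $k=\R$. If $X$ is of symplectic type, then $M_d(X)(\R)$ has $d_\ell+1$ connected components, distinguished by the signature of $\fb$. Otherwise it is connected if $n$ is odd, and it has two components, distinguished by the sign of $\rho$, if $n$ is even.
\end{cor}

\begin{proof}
Homotopic curves lie in the same component, so each component contains a curve $f_A$ with all entries $\pm1$. By Theorem \ref{main}, two such curves are homotopic if the stated invariants agree. For even $n$ the sign of $\rho$ is locally constant by its definition. The signature is locally constant because the forms in Lemma \ref{form} have constant rank.
\end{proof}

\section{Real flag varieties}
\label{realsection}

In this last section $G$ is any semisimple simply connected group over $\R$, and $P$ is a parabolic subgroup defined over $\R$. We will reduce the study of $M_d(X)(\R)$ to the split case. The notation of Section \ref{flag} is applied to $G_\C$. We choose $T$ to be a real maximal torus containing a maximal split torus, and $B$ inside a minimal real parabolic subgroup $P_0\subseteq P$.

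\subsection{Real cells.}
We recall some structure theory from \cite{BT}. Let $I_0\subseteq J$ be the set of nodes of the Levi subgroup of $P_0$. Complex conjugation permutes the Schubert divisors of $G/P_0$, and so induces an involution $i\mapsto\bar\imath$ of $I\setminus I_0$. Its orbits $a$ index the simple reflections $s_a$ of the restricted Weyl group. Put $m(a)=\dim P_{I_0\cup a}/P_0$. We call an orbit, and also its nodes,
\begin{itemize}
\item \emph{split} if $m(a)=1$, in which case it has one node,
\item \emph{even} if it has one node and $m(a)\geq2$,
\item \emph{complex} if it has two nodes and $m(a)=2$,
\item \emph{unitary} if it has two nodes and $m(a)\geq3$.
\end{itemize}
Split and complex nodes have no neighbours in $I_0$. For a complex orbit, $G_a$ is the Weil restriction of $SL_2$ from $\C$ to $\R$. If $\Sigma$ is the set of split nodes, then $G_\Sigma$ is a split real group. We put $X_\Sigma=G_\Sigma o$ and $d_\Sigma=(d_i)_{i\in\Sigma\setminus J}$.

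The manifold $X(\R)$ is the disjoint union of the cells $P_0^-(\R)wo$, where $w$ runs through minimal coset representatives in the restricted Weyl group. If $w=s_{a_1}\cdots s_{a_l}$ is a reduced expression, the cell has codimension $m(a_1)+\dots+m(a_l)$. It lies in $D_i$ if the orbit of $i$ is among the $a_h$, and it is disjoint from $D_i$ otherwise. By Section \ref{eval}, the real curves $f$ for which $f(\R)$ meets a given cell of codimension $c$ form a semialgebraic set of codimension at least $c-1$.

\subsection{Factorization.}
A root of $Q_i(f)$ will be called a \emph{pole} of $f$ of \emph{colour} $i$. Away from its poles, a pointed curve is a function with values in $No\cong N$. We need the following factorization property over $\C$, for which see \cite[Section 2]{BFG}.

If $f'\in M_{d'}(X)$ and $f''\in M_{d''}(X)$ have no common pole, there is a unique $f\in M_{d'+d''}(X)$ such that $ff'^{-1}$ is regular outside the poles of $f''$ and $ff''^{-1}$ is regular outside the poles of $f'$. We write $f=f'\sqcup f''$. The map $\sqcup$ is \'etale, and a curve has exactly one such decomposition for each division of its set of poles into two parts. (Pointed curves are the same as maps to the stack $[N\backslash X]$ sending $\infty$ to the open point, and these can be glued.) By uniqueness, $\sqcup$ is associative and commutes with complex conjugation.

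A curve of degree $1$ in colour $i$ and degree $0$ in the other colours will be called a \emph{line} of colour $i$. The complex lines of colour $i$ form a connected space, by \cite{Tho} and Section \ref{eval}. Translation in $t$ identifies this space with the product of $\C$ and the space of lines with a given pole. So the latter is connected too.

\subsection{Reduction to the split case.}
Choose a cocharacter $\lambda$ of the maximal split torus which is zero on the split simple roots and negative on the other simple roots outside $I_0$. Let $\Omega\subseteq X$ be the open orbit of the opposite parabolic subgroup $P^-_{I_0\cup\Sigma}$. As $c\to0$, the action of $\lambda(c)$ contracts $\Omega$ onto $X_\Sigma$. The limit is a real morphism $\pi:\Omega\to X_\Sigma$. It is a fibration in affine spaces, and is equivariant for the projection of $P^-_{I_0\cup\Sigma}$ onto its Levi subgroup. Let $\Omega_0$ be the complement in $X$ of the $D_i$ with $i\in\Sigma\setminus J$, and put $Y=X\setminus(\Omega\cup\Omega_0)$.

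\begin{lem}
\label{projection}
The set $Y$ has codimension at least $2$, and $Y(\R)$ is a union of cells of codimension at least $3$. The map $\pi$ extends to $X\setminus Y$. If $f\in M_d(X)$ misses $Y$, then $\pi f$ has degree $d_\Sigma$. If $f'$ misses $Y$ and $f''$ has no pole of split colour, then $f'\sqcup f''$ misses $Y$ and $\pi(f'\sqcup f'')=\pi f'$.
\end{lem}

\begin{proof}
The set $Y$ is $P_0^-$-stable and lies in the union of the $D_i$ with $i\in\Sigma\setminus J$. Each of these divisors meets $\Omega$, so $Y$ has codimension at least $2$. If the cell of $w$ lies in $Y$, then $w$ involves a split orbit, since the cell misses $\Omega_0$. It also involves a non-split orbit, since the cell misses $\Omega$. So its codimension is at least $3$.

Let $V$ be the irreducible module of highest weight $\sum_{i\in\Sigma\setminus J}\omega_i$. The map $X\to\P(V)$ embeds $X_\Sigma$, and $\pi$ is induced by the linear projection onto the $\lambda$-eigenspace containing the highest weight vector. On $\Omega_0$ the highest weight coordinate does not vanish. So $\pi$ extends to $\Omega_0$ and maps it into the big cell of $X_\Sigma$. On $\Omega$ the Schubert divisor of colour $i$ in $X_\Sigma$ pulls back to $D_i$. This then holds on all of $X\setminus Y$, which gives the degree of $\pi f$.

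Finally let $f=f'\sqcup f''$. At the poles of $f''$ both $f$ and $f'$ take values in $\Omega_0$. Elsewhere $f$ differs from $f'$ by a regular function with values in $N$. Hence $f$ misses $Y$. By equivariance, $(\pi f)(\pi f')^{-1}$ is a regular function on all of $\P^1$ with values in the affine group $N\cap G_\Sigma$. It equals $1$ at $\infty$, so $\pi f=\pi f'$.
\end{proof}

For each unitary orbit $a$ outside $J$ choose a node $i\in a$, and put $d_a=d_i$. Let $p_a(f)$ be the number of roots of $Q_i(f)$ in the upper half plane, counted with multiplicity.

\begin{thm}
\label{real}
Let $d_i\geq0$ for all $i\notin J$. Then $M_d(X)(\R)$ is non-empty if and only if $d_i=d_{\bar\imath}$ for all $i$ and $d_i$ is even at all even nodes. In that case the map $f\mapsto(\pi f,(p_a(f))_a)$, defined for general $f$, induces a bijection
$$\pi_0\bigl(M_d(X)(\R)\bigr)\longrightarrow\pi_0\bigl(M_{d_\Sigma}(X_\Sigma)(\R)\bigr)\times\prod_a\{0,1,\dots,d_a\},$$
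where $a$ runs through the unitary orbits outside $J$. The first factor is given by Section \ref{positive} and Corollary \ref{realsplit}.
\end{thm}

\begin{proof}
Let $M'\subseteq M_d(X)(\R)$ be the open set of curves which miss $Y$ and have no real pole of unitary colour. We claim that its complement has codimension at least $2$. If $f$ has a real pole of unitary colour, or meets $Y$ at a real value of $t$, then $f(\R)$ meets a cell of codimension at least $3$. Such curves have codimension at least $2$.

If $f$ meets $Y$ at a non-real value $z$, it also does so at $\bar z$. Both are poles, so $f=f'\sqcup f''$ with complex curves $f'$ and $f''$ which both meet $Y$. By Section \ref{eval} and Lemma \ref{projection}, this is a condition of codimension at least $1$ on each of $f'$ and $f''$. As $\sqcup$ is \'etale, the claim follows.

Hence $M'$ has the same components as $M_d(X)(\R)$. On $M'$ the curve $\pi f$ varies continuously and the $p_a(f)$ are locally constant, so the map in the theorem is well defined.

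A general real curve has only simple poles, in the sense that $\prod_iQ_i(f)$ has distinct roots. Indeed, the zero scheme of this polynomial in $M_d(X)\times\A^1$ is reduced by Section \ref{eval}, and so is generically \'etale over $M_d(X)$. A general real curve also has no real pole of non-split colour, since the corresponding cells have codimension at least $2$. Each component of $M'$ therefore contains a curve
\begin{equation}
\label{general}
f=f'\sqcup l_1\sqcup\bar l_1\sqcup\dots\sqcup l_m\sqcup\bar l_m,
\end{equation}
where $f'$ is real with poles of split colours only, and the $l_h$ are lines of non-split colours with poles in the upper half plane. This shows that the conditions on $d$ are necessary.

Conversely, assume these conditions. We can form (\ref{general}) with any $f'\in M_{d_\Sigma}(X_\Sigma)(\R)$, and choose the colours of the $l_h$ so as to obtain the degree $d$ and any values $0\leq p_a\leq d_a$. By Lemma \ref{projection} we have $f\in M'$ and $\pi f=f'$. This proves non-emptiness and surjectivity.

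For injectivity we simplify (\ref{general}) within its component. The curve $f'$ misses $Y$, and its poles have split colours, so it lies in $\Omega$. The curves $\lambda(c)f'$ with $0\leq c\leq1$ form a path with fixed poles from $\pi f'=\pi f$ to $f'$. So we may assume $f'=\pi f$.

Each $l_h$ may be translated so that its pole moves in the upper half plane, avoiding the other poles. It may also be deformed to any other line with the same colour and pole. In both cases $\bar l_h$ is moved by conjugation. If the colour of $l_h$ lies in a complex orbit $\{i,\bar\imath\}$, we may take $l_h\sqcup\bar l_h$ to be the curve
$$t\longmapsto\Bigl(\frac1{t-z},\frac1{t-\bar z}\Bigr)\quad\text{in}\quad G_{\{i,\bar\imath\}}o\cong\P^1\times\P^1 .$$
This is a real curve of the same degree for every $z\in\C$. Moving $z$ across the real axis, away from the other poles, changes the colour of the pole in the upper half plane. We can thus arrange that only one prescribed colour from each complex orbit occurs among the $l_h$. The number of $l_h$ of each colour is then determined by $d$ and the $p_a(f)$.

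Now take two curves of this form with the same image under the map in the theorem. Their parts $f'$ are joined by a path in $M_{d_\Sigma}(X_\Sigma)(\R)$, along which all poles stay in some disc centred at $0$. For both curves, move the poles of the $l_h$ to one and the same coloured configuration in the upper half plane outside this disc. Then deform the lines so that they agree, and follow the path. This joins the two curves.
\end{proof}

\end{document}
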